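\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\dd{\mathrm{d}}
\def\hc{\mathrm{h.c.}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\fp{\mathrm{f.p.}\!}

\begin{document}

\begin{titlepage}
\vspace*{2.5cm}
\begin{center}
{\huge\bf Nonlinear Fluid Super-Dynamics\\[3mm] from Local Superpartners}\\[1.5cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
\noindent
We extend the fluid/gravity correspondence to the gravitino. The Rarita--Schwinger equation is solved in a derivative expansion on the metric dual to an arbitrary flow of a neutral conformal fluid, with a curved boundary of any dimension $d\geq3$. Regular solutions are labelled at every order by one boundary spinor, and we compute their supercurrent in closed form through second order. For minimal gauged supergravity in $AdS_4$ and $AdS_5$ we then include the backreaction, at bilinear order in the fermions. The fluid obeys the second-order Navier--Stokes equations in the Volkov--Akulov metric of that spinor, with a force that we determine. Together with supercurrent conservation this is a closed system, nonlinear in temperature and velocity, with no free coefficients.
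\end{abstract}
\vfill
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

The motion of a neutral conformal fluid in $d$ dimensions is governed by
\begin{equation}\label{NS}
\nabla_\mu t^{\mu\nu}=0~,\qquad
t^{\mu\nu}=b^{-d}\left(g^{\mu\nu}+d\,u^\mu u^\nu\right)-2b^{1-d}\sigma^{\mu\nu}+t_{(2)}^{\mu\nu}+\dots~,
\end{equation}
where $b=d/4\pi T$, $\sigma_{\mu\nu}$ is the shear, and the coefficients are those of a holographic fluid.\footnote{The $AdS$ radius and $16\pi G_N$ are set to one. See Appendix~\ref{notation} for conventions.} These Navier--Stokes (NS) equations, with the two-derivative term $t_{(2)}$, follow from the Einstein equations when the temperature and boost of a black brane are allowed to vary slowly \cite{BHMR,HY,BLMMS}.

In supergravity a black hole also has fermionic zero modes, generated by the broken supersymmetries \cite{BLS}. Gentile, Grassi and Mezzalira \cite{GGM} proposed to make these local too. They promoted one bilinear $\lambda$ to a function on the boundary $\mathbb R\times\Omega_{(k)}$ of $AdS_5$, where $\Omega_{(k)}$ has curvature $k$, and obtained the linearized inviscid equations
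\begin{align}
2(\partial_i\beta_i-3\partial_0b)+\sqrt k\,(w_i\partial_i\lambda+N_+\partial_0\lambda)&=0~,\nonumber\\
2(\partial_0\beta_i-\partial_ib)-\sqrt k\,(N_+\partial_i\lambda+3w_i\partial_0\lambda)&=0~,\label{GGMeq}
\end{align}
with $\beta_i$ the velocity and $N_+$, $w_i$ constant bilinears. The Rarita--Schwinger (RS) equation was assumed rather than solved, so that $\lambda$ has no equation of motion. Solving it, and finding the supersymmetric NS equations, were left as open problems.

Several parts of the answer have been found. The superpartners with \emph{constant} parameters are known to all orders in the fermions \cite{Wigs}, and linearized equations for local parameters are known for the BTZ black hole \cite{BTZ}. The fermionic hydrodynamic mode, the phonino \cite{LS,KY}, has been studied holographically on \emph{static} branes. Its diffusion constant was computed by Policastro \cite{Pol}, at finite density in \cite{KP}, and in every dimension by Erdmenger and Steinfurt \cite{ES}. On the field theory side, a superfield action for an ideal fluid was proposed in \cite{GMS}. Hoyos, Keren-Zur and Oz \cite{HKO} coupled the phonino to an ideal fluid through the Volkov--Akulov vielbein \cite{VA}, and listed the leading derivative corrections with free coefficients. To our knowledge, neither the gravitino on a general flow nor its backreaction on a viscous fluid has been obtained for $d\geq3$.

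Here we derive both. Take a frame with time direction $u^\mu$, let $G$ be the local supersymmetry parameter, and define
\begin{equation}\label{X}
\alpha^i=\Gamma^0\Gamma^i~,\qquad \Pi_{ij}=\delta_{ij}-\frac{\alpha_i\alpha_j}{d-1}~,\qquad X_i=\Pi_{ij}\nabla_jG~,\qquad X_0=0~.
\end{equation}
Our first result holds for all $d\geq3$. At every order in derivatives, regular gravitini without boundary source are in one-to-one correspondence, up to gauge, with solutions $G$ of
\begin{equation}\label{Seq}
\nabla_\mu S^\mu=0~,\qquad S^\mu=t^{\mu\nu}\Gamma_\nu G+\Sigma^\mu~,\qquad u_\mu\Sigma^\mu=0~,
\end{equation}
where $\Sigma^\mu$ is local in $G$ and in the fluid variables. Through second order it is given by (\ref{Sigma}) below. For $d=4$, with $L=\ln(1+\sqrt2)$,
\begin{align}
\Sigma_i=\frac{\sqrt2}{b^3}\,\Gamma^0\,\Pi_{il}\Big[X_l&+b\Big(L-\frac1{\sqrt2}\Big)\Big(\cD_0+\frac\vartheta6\Big)X_l\nonumber\\
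&+\frac b{\sqrt2}\,\alpha^j\Big(\cD_j-\frac{a_j}2\Big)X_l+\frac{3L}2\,b\,\omega_{lj}X_j\Big]~.\label{Sigma4}
\end{align}
Here $\vartheta$, $a_j$ and $\omega_{ij}$ are the expansion, acceleration and vorticity, and $\cD$ is the covariant derivative for rotations of the rest frame.

Our second result holds for minimal gauged supergravity with $d=3,4$, at bilinear order in the fermions. Let $\hat t^{\mu\nu}$ be the tensor (\ref{NS}) evaluated in the metric
\begin{equation}\label{ghat}
\hat g_{\mu\nu}=g_{\mu\nu}+H_{\mu\nu}~,\qquad H_{\mu\nu}=M_{(\mu\nu)}~,\qquad M_{\mu\nu}=\bar G\Gamma_\mu\nabla_\nu G+\hc
\end{equation}
To the same accuracy as second-order hydrodynamics, the fluid obeys
\begin{equation}\label{superNS}
\hat\nabla_\mu\hat t^\mu{}_\nu=-\bar\Sigma^\mu\nabla_\nu X_\mu+\nabla^\mu\Big(\bar\Sigma_{[\mu}X_{\nu]}+\frac14\bar\Sigma^\lambda\Gamma_{\mu\nu}X_\lambda\Big)+\hc
\end{equation}
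Equations (\ref{Seq}) and (\ref{superNS}) are a closed system for temperature, velocity and $G$. They are nonlinear in the flow, include viscosity, and hold on any weakly curved boundary. As usual in this subject, the derivative expansion is a formal series.

Some ingredients are borrowed. Removing the phonino by a local supersymmetry is the bulk version of the construction in \cite{HKO}, and the ideal limit of our system is the theory of that paper. The leading coefficient of $\Sigma$ is the one in \cite{Pol,ES}. The new content is the existence statement, the second-order supercurrent on a general flow, and the backreaction.

In sec.~\ref{remarks} we collect what is needed from supergravity, and in sec.~\ref{bosonic} we describe the background. In sec.~\ref{partners} we solve the RS equation and find its effect on the metric. In sec.~\ref{corrections} we derive (\ref{superNS}) and compare it with (\ref{GGMeq}). The appendices contain conventions, radial integrals and tests.

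\section{Remarks on Gauged Supergravity}\label{remarks}

From now on $n=d-1$ and $m=n/2$. The \emph{order} of a term is its number of boundary derivatives, with $g$, $b$, $u$ and $G$ of order zero.

\subsection{Action and Supersymmetry}

Minimal gauged supergravity in $d+1=4,5$ dimensions contains the metric, a Dirac gravitino and a graviphoton. Its Lagrangian and supersymmetry are
\begin{gather}
\mathcal L=R+d(d-1)-2\big(\bar\psi_M\Gamma^{MNP}\hat D_N\psi_P+\hc\big)+\dots~,\qquad \hat D_M=\nabla_M-\tfrac12\Gamma_M~,\label{action}\\
\delta\psi_M=\hat D_M\epsilon+\dots~,\qquad \delta e^A_M=\bar\epsilon\,\Gamma^A\psi_M+\hc
\end{gather}
The dots contain the graviphoton or more gravitini.\footnote{The gravitino and the parameter of \cite{Pap} are $\sqrt2$ times ours.} On a neutral background the graviphoton is at least bilinear in the fermions. It therefore enters the gravitino equation at cubic order and the Einstein equations at quartic order, and we can ignore it. The RS equation is
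\begin{equation}\label{RS}
E^M\equiv\Gamma^{MNP}\hat D_N\psi_P=0~.
\end{equation}
In any dimension, if $R_{MN}=-d\,g_{MN}$, it is gauge invariant and $\hat D_ME^M=0$ identically.

\subsection{Boundary Data}\label{data}

Near the boundary we use Fefferman--Graham coordinates, $\dd s^2=\dd z^2+\gamma_{\mu\nu}\dd x^\mu\dd x^\nu$, with $\rho\propto e^z$ and $\gamma\to\rho^2g$. The frame is parallel along $z$, and a subscript $\pm$ denotes the eigenvalue of $\Gamma^z$. Then
\begin{equation}\label{DFG}
\hat D_z=\partial_z-\tfrac12\Gamma^z~,\qquad \hat D_a=\nabla^\gamma_a+\tfrac12K_{ab}\Gamma^b\Gamma^z-\tfrac12\Gamma_a~.
\end{equation}
The extrinsic curvature is $K_{ab}=\eta_{ab}-\frac12\rho^{-d}t_{ab}+\dots$ \cite{dHSS}. The omitted terms either decay faster or are local in $g$, with $j\geq2$ derivatives accompanying $\rho^{-j}$.

Choose the gauge $\psi_z=0$. Since $\Gamma^{ab}$ is invertible on vector-spinors, $E^a=0$ is a first-order evolution equation in $z$. Its leading part is $(\partial_z+\frac12)\psi_{a+}=0$ and $(\partial_z+d-\frac12)\psi_{a-}=0$. Order by order, a solution is thus fixed by a source $\Xi_a$ and a supercurrent $S_a$:
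\begin{equation}\label{asym}
\psi_{a+}=\rho^{-1/2}\,\Xi_a+\dots~,\qquad \psi_{a-}=\dots-\tfrac14\rho^{1/2-d}\,S_a+\dots
\end{equation}
The identity $\hat D_ME^M=0$ then gives $(\partial_z+K^a{}_a-\frac12\Gamma^z)E^z=0$, so $E^z$ vanishes if and only if the coefficients of $\rho^{-d\pm1/2}$ in $E^z_\pm$ do. For $\Xi=0$ one has $\psi_{a+}=O(\rho^{-1/2-d})$, and by (\ref{DFG}) these coefficients are multiples of $\Gamma^aS_a$ and $\Gamma^{ab}\nabla_aS_b$. The last equation is therefore equivalent to
\begin{equation}\label{ward}
\Gamma^aS_a=0~,\qquad \nabla^aS_a=0~.
\end{equation}

The gauge $\psi_z=0$ is preserved by $\epsilon=\rho^{1/2}G+\rho^{-1/2}\zeta$, with $G=G_+(x)$ and $\zeta=\zeta_-(x)$. We count $\zeta$ as first order. From (\ref{DFG}), the pure gauge solution $\hat D\epsilon$ has data
\begin{equation}\label{pure}
\Xi_a=\chi_a\equiv\nabla_aG-\Gamma_a\zeta~,\qquad S_a=t_{ab}\Gamma^bG+O(\partial^d)~.
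\end{equation}

\subsection{Holographic Dictionary}\label{dictionary}

For the backreaction we use the holographic renormalization of (\ref{action}), carried out for $d=3,4$ by Papadimitriou \cite{Pap}. We need three facts from it.

First, the fermionic boundary terms are a multiple of $\sqrt{-\gamma}\,\bar\psi_a\Gamma^{ab}\psi_b$ and local counterterms with at least one tangential derivative.

Second, the currents are defined by the variation of the renormalized action,
\begin{equation}\label{Theta}
\Theta=\int\!\sqrt{-g}\,\Big[T^{ab}h_{ab}+\big(\bar S^a\delta\Xi_a+\hc\big)+J^\mu\delta A_\mu\Big]~,\qquad \delta e^a=h^a{}_b\,e^b~.
\end{equation}
We define $T^{ab}$ at fixed \emph{frame} components $\Xi_a$. For $\Gamma$-traceless $S_a$ the normalization agrees with (\ref{asym}).

Third, a bulk supersymmetry acts on the sources as
\begin{equation}\label{bsusy}
\delta\Xi_\mu=\chi_\mu~,\qquad \delta e^a_\mu=\bar G\Gamma^a\Xi_\mu+\hc~,
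\end{equation}
with $\delta A_\mu$ bilinear. The currents transform so as to leave $\Theta$ invariant under (\ref{bsusy}) and under Weyl rescalings, up to anomalies. The anomalies do not affect the currents through second order.

\section{Bosonic Background}\label{bosonic}

\subsection{The Fluid Metric}

The boundary metric is arbitrary, so we may choose the Weyl frame in which $b=1$. The ideal equations of motion read $u\cdot\partial\ln b=\vartheta/n$ and $\partial_j\ln b=a_j$. In this frame $\vartheta$ and $a_j$ are therefore of second order, and the metric of \cite{BLMMS} becomes
\begin{equation}\label{metric}
\dd s^2=2\,\theta^0\dd r-N^2(\theta^0)^2+r^2\big(\delta_{ij}+2F(r)\sigma_{ij}\big)\theta^i\theta^j+O(\partial^2)~.
\end{equation}
Here $N^2=r^2(1-r^{-d})$, and $\theta^0=-u_\mu\dd x^\mu$, $\theta^i$ form an orthonormal boundary coframe. The function $F$ decays at infinity, and its form will not matter. At every order the metric is smooth at the horizon $r=1$.

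To first order, the Fefferman--Graham coordinate is given by $\dd z=\dd r/N$. Setting $z=0$ at the horizon,
\begin{equation}\label{rz}
r^{d/2}=\cosh\frac{d\,z}2~,\qquad N=r\tanh\frac{d\,z}2~,\qquad \rho=\frac{e^z}\kappa~,\qquad \kappa\equiv2^{2/d}~.
\end{equation}
Near the horizon, smooth functions of $r$ are smooth even functions of $z$, and conversely.

\subsection{Vielbeins and Spin Connection}\label{vielbeins}

Let $\varpi_{ij}$ be the spatial part of the boundary spin connection, and $\cD$ the covariant derivative built from it. To first order,
\begin{equation}
\dd\theta^0=-\omega_{ij}\,\theta^i\wedge\theta^j~,\qquad \cD\theta^i=(\sigma_{ji}+\omega_{ji})\,\theta^0\wedge\theta^j~.
\end{equation}
For the bulk we take
\begin{equation}\label{frame}
e^0=N\theta^0-\dd z~,\qquad e^z=\dd z~,\qquad e^i=r(\delta_{ij}+F\sigma_{ij})\theta^j~.
\end{equation}
Choosing $\varpi_{ij}=0$ at the point considered, the structure equations give
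\begin{align}
\Omega_{ij}&=\Big(\theta^0-\frac N{r^2}e^0\Big)\omega_{ij}~,\nonumber\\
e_A\wedge\dd e^A&=\Big(\theta^0+\frac N{r^2}e^0\Big)\wedge\omega_{ij}\,e^i\wedge e^j~.\label{conn}
\end{align}
The first line is the spatial block of the bulk spin connection $\Omega_{AB}$. The second is its totally antisymmetric part, $\Omega_{CAB}\,e^C\wedge e^A\wedge e^B$. Its trace is given by the divergences of the frame vectors, and the only non-zero one is $\partial_z\ln(Nr^n)$, in the $z$ direction. The term $F\sigma_{ij}$ drops out of all three quantities because it is symmetric and traceless.

\section{Local Superpartners}\label{partners}

\subsection{The Gravitino Equation}\label{gravitino}

Under rotations of the rest frame, $\psi_A$ splits into a spin-$\frac32$ part $\Pi_{ij}\psi_j$ and spin-$\frac12$ parts $\psi_0$, $\psi_z$, $\Gamma^i\psi_i$. Without boundary derivatives the two sectors do not mix.

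Equation (\ref{RS}) is equivalent to $\Gamma^M(\hat D_M\psi_N-\hat D_N\psi_M)=0$. On a field of pure spin $\frac32$, which is $\Gamma$-traceless, this is $(\Gamma^M\nabla_M-m)\psi_N=0$. The spatial components involve only the three quantities of sec.~\ref{vielbeins}. Write
\begin{equation}
\psi_i=(Nr^n)^{-1/2}\varphi_i~,\qquad \varphi_i=P_i+\Gamma^0Q_i~,
\end{equation}
with $P_i$, $Q_i$ of positive $\Gamma^z$ eigenvalue and annihilated by contraction with $\alpha^i$. The prefactor removes the trace of the connection. Since $\theta^0=(e^0+e^z)/N$, the spin-$\frac32$ equation is, up to terms with two boundary derivatives,
\begin{equation}\label{dirac}
\Big[\Gamma^z\partial_z-m+\frac{\Gamma^0+\Gamma^z}N\,\cA-\frac{\Gamma^0}r\,\cB+\frac{N\Gamma^0}{r^2}\,\cC\Big]\varphi=0~,
\end{equation}
where
\begin{equation}\label{ABC1}
\cA=\cD_0+\omega_s+\omega_v~,\qquad \cB=\Pi\,\alpha^j\cD_j~,\qquad \cC=\Pi\,(\omega_s-\omega_v)~.
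\end{equation}
The vorticity acts on the spinor and on the vector index through
\begin{equation}
(\omega_s\varphi)_i=\tfrac14\omega_{jk}\Gamma^{jk}\varphi_i~,\qquad (\omega_v\varphi)_i=\omega_{ij}\varphi_j~.
\end{equation}
The sum $\omega_s+\omega_v$ generates a rotation and needs no projector. Separating the two eigenvalues of $\Gamma^z$,
\begin{align}
\partial_zP&=\phantom{-}mP-\frac\cA N(P-Q)+\Big(\frac\cB r+\frac{N\cC}{r^2}\Big)Q~,\nonumber\\
\partial_zQ&=-mQ+\frac\cA N(P-Q)-\Big(\frac\cB r-\frac{N\cC}{r^2}\Big)P~.\label{PQ}
\end{align}

\subsection{Regularity to All Orders}\label{regularity}

We call a solution \emph{regular} if, after a gauge transformation, it is smooth at the future horizon at every order. Pass to the gauge $\psi(\partial_r)=0$ of the ingoing coordinates (\ref{metric}), fixing the parameter to vanish at $r=2$. The equation for this parameter is a non-singular ordinary differential equation in $r$. Hence a solution is regular if and only if it is smooth in this gauge.

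Suppose that all orders below $\ell$ are smooth. At order $\ell$ we must solve the equations of the static brane, with smooth sources built from the lower orders.

\paragraph{Spin $\frac12$.} In the $\theta^0$ component of (\ref{RS}), the only radial derivative is that of $\Gamma^i\psi_i$. In the $\Gamma$-trace of the $\theta^i$ components, the only other one is that of $\psi_\mu u^\mu$. Each is multiplied by the Clifford image of $\theta^0\wedge\dd r$, which is $\Gamma^{0z}$. This matrix is invertible and invariant under radial boosts. The system therefore has no singular point at $r=1$, and all its solutions are smooth.

\paragraph{Spin $\frac32$.} The frame (\ref{frame}) is related to a smooth null frame by a boost with factor $N$. The components of $\psi_i$ in the smooth frame are $U=P+Q$ and $W/N$, where $W=P-Q$, up to smooth non-zero factors. They obey
\begin{equation}
\partial_zU=mW+Ns_1~,\qquad \partial_zW=mU+s_2~,
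\end{equation}
with $s_1$ and $s_2$ even in $z$. If $W(0)=0$, uniqueness makes $U$ even and $W$ odd, so the solution is smooth. Otherwise $W/N$ diverges. Regularity is thus the single condition
\begin{equation}\label{reg}
P=Q\qquad\text{at }z=0~.
\end{equation}

Changing the spin-$\frac32$ part of $S_a$ at order $\ell$ adds the homogeneous solution $P=0$, $Q\propto e^{-mz}$. Exactly one choice then satisfies (\ref{reg}). Each step is a radial integration at fixed $x$, so this choice is a local expression in the lower-order data.

Now take $\Xi=0$. The component $\Gamma^iS_i$ is fixed by the first equation in (\ref{ward}). By induction on $\ell$, all of $S_a$ is a local derivative series in $S_0$, and the only remaining condition is $\nabla^aS_a=0$. We trade $S_0$ for a spinor $G$ by defining
\begin{equation}\label{defG}
u_aS^a=u_a\,t^{ab}\,\Gamma_bG~.
\end{equation}
This can be inverted because $u_at^{ab}=-n\,b^{-d}u^b$ at leading order. This proves the all-order statement (\ref{Seq}).

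\subsection{Local Zero Modes}\label{modes}

A direct second-order computation would require the second-order metric and all the spin-$\frac12$ components. Both are avoided by subtracting the local superpartner. Let $\psi$ be a regular solution with $\Xi=0$, let $G$ be given by (\ref{defG}), and set
\begin{equation}\label{prime}
\psi'=\psi-\hat D\epsilon~,\qquad \epsilon=\rho^{1/2}G+\rho^{-1/2}\zeta~,\qquad \zeta=\Gamma^0\nabla_0G~.
\end{equation}
This choice of $\zeta$ makes $\chi_0=0$. Note also that $\Pi_{ij}\chi_j=X_i$.

The field $\psi'$ is regular. By (\ref{pure}), through second order its source is $-\chi_a$ and its supercurrent is $\Sigma_a=S_a-t_{ab}\Gamma^bG$. The latter is orthogonal to $u$ and $\Gamma$-traceless, so it has pure spin $\frac32$. At order zero the source vanishes, and (\ref{reg}) forces $\Sigma=0$ and $\psi'=0$. Since $t^{ab}$ is conserved and traceless, $\nabla^aS_a=0$ becomes
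\begin{equation}
t^{ab}\Gamma_a\chi_b=-\nabla^a\Sigma_a=O(\partial^2)~.
\end{equation}
Hence $\Gamma^i\chi_i$ is of second order, and $\chi_i=X_i$ at first order.

We conclude that \emph{$\psi'$ starts at first order, where it has pure spin $\frac32$}. Its spin-$\frac12$ components, and the transformation to the gauge of sec.~\ref{regularity}, start at second order. They affect the spin-$\frac32$ sector only at third order. Through second order, $\Sigma$ is therefore determined by (\ref{PQ}) and (\ref{reg}) with source $-X$.

\subsection{The Supercurrent}\label{supercurrent}

At leading order the regular solution is
\begin{equation}\label{lead}
P=-\rho^mX~,\qquad Q=e^{-nz}P~.
\end{equation}
For the next order put $Y=Q-e^{-nz}P$. Equations (\ref{PQ}) give
\begin{equation}
(\partial_z+m)Y=\Big[\big(1-e^{-2nz}\big)\Big(\frac\cA N+\frac{N\cC}{r^2}\Big)-\big(1+e^{-2nz}\big)\frac\cB r\Big]P~,
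\end{equation}
where (\ref{lead}) can be used on the right. With $Y(0)=0$ we find $Y=-\kappa^{-n}\rho^{-m}I(z)X$, where
\begin{equation}\label{I}
I(z)=2\int_0^z\dd z'\Big[\sinh(nz')\Big(\frac\cA N+\frac{N\cC}{r^2}\Big)-\cosh(nz')\,\frac\cB r\Big]~.
\end{equation}
At large $z$ this is a multiple of $e^{(n-1)z}$, plus a constant $I_0$, plus $O(e^{-2z})$. Appendix~\ref{integrals} shows that
\begin{gather}
I_0=\tau\cA+\frac\kappa{d-2}\,(\cB-n\,\cC)~,\label{I0}\\
\tau=\frac2d\Big[\pi\cot\frac{2\pi}d+\int_0^{1/2}\frac{v^{1-2/d}}{1-v}\,\dd v\Big]~.\label{tau}
\end{gather}

Since $Nr^n=\rho^d\big(1+O(\rho^{-2d})\big)$, the coefficient of $\rho^{1/2-d}$ in $\psi'_{i-}$ is $-\kappa^{-n}\Gamma^0(1+I_0)X_i$. Passing to Fefferman--Graham coordinates and frames does not change it. Indeed, that step preserves $\Gamma^z$ and corrects (\ref{lead}) only by relative terms $O(1/\rho)$. Using (\ref{asym}) and $4\kappa^{-n}=\kappa$, and restoring $b$, we obtain
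\begin{equation}\label{Sigma}
\boxed{\ \Sigma_i=\kappa\,b^{1-d}\,\Gamma^0\Big[X+b\,\tau\cA X+\frac{b\,\kappa}{d-2}\big(\cB-(d-1)\,\cC\big)X\Big]_i+O(\partial^3)\ }
\end{equation}

It remains to write the operators in a general Weyl frame. Under $g\to e^{2\phi}g$ one has $G\to e^{\phi/2}G$, $X\to e^{-\phi/2}X$ and $\varpi_{ij}\to\varpi_{ij}+\theta_i\partial_j\phi-\theta_j\partial_i\phi$. Taking $\phi=-\ln b$ and using the ideal equations of motion,
\begin{equation}\label{ABC2}
\cA=\cD_0+\frac\vartheta{2n}+\omega_s+\omega_v~,\qquad \cB=\Pi\,\alpha^j\Big(\cD_j-\frac{d-3}2\,a_j\Big)~,
\end{equation}
and $\cC$ keeps its form. In this basis the couplings $\sigma_{ij}X_j$ and (curvature)$\,\cdot\,G$ have zero coefficient in $\Sigma$, in every dimension.

For $d=4$, (\ref{tau}) gives $\tau=L-1/\sqrt2$. On the spin-$\frac32$ part of $1\otimes\frac12$, the vector and spinor generators project to $\frac23$ and $\frac13$ of the total one. Thus $\Pi\omega_s=\frac12\Pi\omega_v$, and (\ref{Sigma}) becomes (\ref{Sigma4}).

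\subsection{Correction to the Metric}\label{backreaction}

Now let $d=3,4$ and keep the fermion bilinears. In a gauge where $\psi$ is smooth at the horizon and normalizable, its stress tensor is smooth, conserved and $O(\rho^{1-2d})$. It can be added to the sources in the radial integrations of \cite{BHMR,BLMMS}. The only constraint is again conservation of the boundary stress tensor $T^{\mu\nu}$, which we must now find.

Apply to the whole solution the finite supersymmetry with parameter $-\epsilon$, as in (\ref{prime}). Integrating (\ref{bsusy}), the new sources are
\begin{equation}\label{sources}
\Xi'_a=-\chi_a~,\qquad g'_{\mu\nu}=g_{\mu\nu}+\big(\bar G\Gamma_{(\mu}\chi_{\nu)}+\hc\big)=\big[1-(\bar G\zeta+\hc)\big]\,\hat g_{\mu\nu}~.
\end{equation}
Define the temperature and velocity by the Landau condition on the symmetric part of the new stress tensor $T'$. We claim that, through second order, this symmetric part has no explicit fermionic term:
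\begin{equation}\label{claim}
T'^{(\mu\nu)}=t^{\mu\nu}[g']+O(\partial^3)~.
\end{equation}

By sec.~\ref{modes}, the stress tensor of $\psi'$ starts at second order. There it is evaluated on the static brane, with the spin-$\frac32$ field (\ref{lead}). A correction to (\ref{claim}) would therefore be bilinear in $X$, with no further derivative. Its energy and momentum components vanish by the Landau condition. We consider its trace and its spin-two part in turn.

The frame components $\Xi_a$ have Weyl weight $\frac12$, so invariance of (\ref{Theta}) gives
\begin{equation}
T'^a{}_a=-\tfrac12\big(\bar\Sigma^a\chi_a+\hc\big)~.
\end{equation}
At second order $\bar\Sigma^a\chi_a=i\kappa\,b^{-n}X_i^\dagger X_i$ is imaginary, and the trace vanishes.

For the spin-two part, vary $e^i\to e^i+h_{ij}(r)e^j$ with $h_{ij}$ symmetric and traceless, keeping the frame components of $\psi'$ fixed. On a field of pure spin $\frac32$, the fermionic Lagrangian is
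\begin{equation}
-2\sqrt{-g}\,\big[\bar\psi'^{\,i}(\Gamma^M\nabla_M-m)\psi'_i+\hc\big]~.
\end{equation}
It does not depend on $h_{ij}(r)$ at linear order, for the same reason that (\ref{dirac}) does not depend on $F(r)\sigma_{ij}$. Neither does the boundary term $\sqrt{-\gamma}\,\bar\psi'_a\Gamma^{ab}\psi'_b$. The counterterms, and any $x$-dependence of $h_{ij}$, contribute only at third order.

The gravitino thus gives no direct contribution to the spin-two part of $T'$, and no source to the spin-two Einstein equation. The correction to the metric in this channel obeys $\partial_r(r^nN^2\partial_rh_{ij})=0$. It must be smooth at $r=1$ and vanish at infinity, so it is zero. This proves (\ref{claim}).

\section{Corrections to the Navier--Stokes Equations}\label{corrections}

\subsection{The Stress Tensor}

To return to the original sources we use the invariance of (\ref{Theta}). Vary the vielbein by a symmetric $h_{ab}$, with $G$ and $\zeta$ fixed. The R-current and the antisymmetric part of $T'$ are bilinear and multiply bilinear variations, so they drop out. The conformal factor in (\ref{sources}) drops out too, because $t^{\mu\nu}$ is traceless and Weyl covariant. We are left with
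\begin{equation}\label{chain}
\int\!\sqrt{-g}\;T^{ab}h_{ab}=\frac12\int\!\sqrt{-\hat g}\;\hat t^{\mu\nu}\,\delta\hat g_{\mu\nu}-\int\!\sqrt{-g}\,\big(\bar\Sigma^a\delta\chi_a+\hc\big)~.
\end{equation}
The boundary spin connection varies by $\delta\varpi_{abc}=\nabla_ch_{ab}-\nabla_bh_{ac}$. Since $\bar G\Gamma^aG$ is imaginary and $\bar G\Gamma^{abc}G$ is real,
\begin{align}
\delta\chi_a&=-h_a{}^b\,\nabla_bG+\tfrac12\nabla_ch_{ab}\,\Gamma^{bc}G~,\nonumber\\
e_a^\mu e_b^\nu\,\delta\hat g_{\mu\nu}&=2h_{ab}+h_{(a}{}^cM_{|c|b)}+\nabla_eh_{c(a}\,\bar G\Gamma_{b)}{}^{ce}G~.
\end{align}
Integrating by parts, we obtain through second order
\begin{align}
T^{\mu\nu}={}&\frac{\sqrt{-\hat g}}{\sqrt{-g}}\,\hat t^{\mu\nu}+\frac12M^{(\mu}{}_\lambda\,t^{\nu)\lambda}+\frac12\nabla_\sigma\big(t_\lambda{}^{(\mu}\,\bar G\Gamma^{\nu)\lambda\sigma}G\big)\nonumber\\
&+\Big[\bar\Sigma^{(\mu}\nabla^{\nu)}G+\frac12\nabla_\lambda\big(\bar\Sigma^{(\mu}\Gamma^{\nu)\lambda}G\big)+\hc\Big]~.\label{T}
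\end{align}
For constant $G$ on the static brane the corrections vanish, as found in \cite{Wigs}.

\subsection{Equations of Motion}

To compute the divergence of (\ref{T}), set $h_{ab}=\nabla_{(a}\xi_{b)}$ in (\ref{chain}), with $\xi$ of compact support. If $G$ and $\zeta$ are varied as well, the right-hand side changes by
\begin{equation}
\int\!\sqrt{-g}\,\big(\delta\bar G\;\nabla_aS^a+\bar\Sigma^a\Gamma_a\,\delta\zeta+\hc\big)=0~.
\end{equation}
We may therefore let all fields vary by their Lie derivatives:
\begin{align}
\delta\hat g_{\mu\nu}&=\mathcal L_\xi\,\hat g_{\mu\nu}~,\nonumber\\
\delta\chi_a&=\xi^b\nabla_b\chi_a+\nabla_{[a}\xi_{b]}\,\chi^b+\tfrac14\nabla_b\xi_c\,\Gamma^{bc}\chi_a~.
\end{align}
Integrate by parts and replace $\chi$ by $X$, which costs only higher-order terms. Then $\nabla_\mu T^{\mu\nu}=0$ is precisely (\ref{superNS}), up to terms with four derivatives. Its right-hand side has three derivatives, as many as the divergence of $t_{(2)}$.

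The equation for a bilinear, which (\ref{GGMeq}) lacks, follows from (\ref{Seq}). The real current
\begin{equation}
j^a=-i\big(t^{ab}\,\bar G\Gamma_bG+\bar G\Sigma^a-\bar\Sigma^aG\big)
\end{equation}
has density $n\,b^{-d}G^\dagger G$ in the rest frame. Its divergence is $-i\big(\overline{\nabla_aG}\,\Sigma^a-\bar\Sigma^a\nabla_aG\big)$, that is
\begin{equation}\label{damp}
\nabla_aj^a=-2\kappa\,b^{1-d}X_i^\dagger X_i+O(\partial^3)~.
\end{equation}
For commuting solutions of the linear equation (\ref{Seq}) the leading term is non-positive. To this order the phonino is damped on every flow, whatever the shear and vorticity.

\subsection{Linearized Form}

We finally specialize to the setting of \cite{GGM}: $d=4$, boundary $\mathbb R\times\Omega_{(k)}$, and a fluid almost at rest. Let the velocity $v^i$ and the deviation $\delta\hat b$ from $b=1$ be of the same size as $H_{\mu\nu}$. At lowest order the viscosity and the force drop out, and
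\begin{gather}
3\partial_0G+\alpha^i\nabla_iG=0~,\label{linG}\\
\nabla_iv^i+\partial_0\big(\tfrac12H_{ii}-3\,\delta\hat b\big)=0~,\qquad \partial_0(v_i+H_{0i})-\partial_i\big(\delta\hat b+\tfrac12H_{00}\big)=0~.
\end{gather}
Put $\Lambda=H_{00}=iG^\dagger\partial_0G+\hc$ Equation (\ref{linG}) and its square imply
\begin{equation}
H_{ii}=-3\Lambda~,\qquad \nabla_iM_{i0}=-3\partial_0\Lambda~,\qquad \nabla_iM_{0i}=9\partial_0\Lambda~.
\end{equation}
The curvature term in the square of the Dirac operator cancels against its conjugate. With $\beta_i=v_i+H_{0i}$ and $\delta b=\delta\hat b+\Lambda/2$ we arrive at
\begin{equation}\label{lin}
\nabla_i\beta^i-3\partial_0\,\delta b=3\partial_0\Lambda~,\qquad \partial_0\beta_i-\partial_i\,\delta b=0~.
\end{equation}

Equations (\ref{linG}) and (\ref{lin}) take the place of (\ref{GGMeq}). We do not recover the coefficients of (\ref{GGMeq}), which were obtained without imposing the RS equation or including the gravitino stress tensor. In particular, the correction in (\ref{lin}) survives at $k=0$, so phoninos generate sound on a flat boundary too. On the other hand, if $G$ is a conformal Killing spinor, then $X=0$ and $\hat g$ is conformal to $g$. The nonlinear equation (\ref{superNS}) then reduces to (\ref{NS}), as it must for a rigid symmetry.

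\section*{Conclusions}
\addcontentsline{toc}{section}{Conclusions}

Making the fermionic zero modes of the black brane local leads to a closed supersymmetric extension of second-order fluid dynamics. The RS equation gives the conservation of the supercurrent (\ref{Seq}), (\ref{Sigma}). The Einstein equations give the conservation of the stress tensor (\ref{T}). The computation is short because, once the local superpartner is subtracted, the leading remainder is a spin-$\frac32$ field that does not couple to the shear.

Two extensions remain open. 1) We have stopped at bilinear order in the fermions. Beyond it the R-charge density feeds back on the fluid, so the background has to be the charged brane. 2) We have not computed the R-current, which at our order is sourced by the fermions but does not act on $b$, $u^\mu$ or $G$.

\appendix

\section{Notations and Conventions}\label{notation}

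The signature is mostly plus and $\{\Gamma^A,\Gamma^B\}=2\eta^{AB}$. We use $\bar\psi=i\psi^\dagger\Gamma^0$, and conjugation reverses the order of fermions. Brackets on indices have unit weight. Boundary spinors are bulk spinors of definite $\Gamma^z$, and on them the $\alpha^i$ are Hermitian $SO(d-1)$ gamma matrices.

\begin{longtable}{p{0.25\textwidth}p{0.67\textwidth}}
Expression & Meaning\\ \hline
$M,N,P$; $A,B,C$ & Curved and flat bulk indices\\
$\mu,\nu$; $a,b,c,e$ & Curved and flat boundary indices\\
$i,j,k,l$ & Flat indices orthogonal to $u^\mu$\\
$\vartheta$, $a_\mu$ & $\nabla_\mu u^\mu$ and $u^\nu\nabla_\nu u_\mu$\\
$\sigma_{ij}$, $\omega_{ij}$ & Symmetric traceless and antisymmetric parts of $\nabla_iu_j$\\
$n$, $m$, $\kappa$, $L$ & $d-1$, $(d-1)/2$, $2^{2/d}$, $\ln(1+\sqrt2)$
\end{longtable}

\section{Radial Integrals}\label{integrals}

Write $I_0=\tau\cA-\tau_B\cB+\tau_C\,\cC$, and let $\mathrm{f.p.}$ denote the constant term of an integral at large $z$. Since $N/r^2=-\partial_z(1/r)$, an integration by parts gives $\tau_C=n\tau_B$. The boundary term $\sinh(nz)/r$ vanishes at the horizon and has no constant part at infinity.

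With $y=e^{-d\,z}$ and $s=2/d$, (\ref{rz}) reads $r=\kappa^{-1}y^{-1/d}(1+y)^s$ and $N=r(1-y)/(1+y)$. Therefore
\begin{equation}
\tau_B=\frac\kappa d\;\fp\int_0^1\frac{y^{s-2}+1}{(1+y)^s}\,\dd y
=\frac\kappa d\Big[\frac{2^{1-s}}{s-1}+\frac{2^{1-s}-1}{1-s}\Big]=-\frac\kappa{d-2}~.
\end{equation}
Similarly,
\begin{equation}
\tau=\frac\kappa d\;\fp\int_0^1\frac{(y^{s-2}-1)(1+y)^{1-s}}{1-y}\,\dd y~.
\end{equation}
Cut the integral at $y=1-\delta$. Substitute $v=2y/(1+y)$ in the first term and $v=(1+y)/2$ in the second. Both upper limits become $1-\delta/2+O(\delta^2)$, and the finite part at $y=0$ is unchanged because $0<s<1$. As $\delta\to0$,
\begin{equation}
\tau=s\Big[\fp\int_0^1\frac{v^{s-2}-v^{1-s}}{1-v}\,\dd v+\int_0^{1/2}\frac{v^{1-s}}{1-v}\,\dd v\Big]~.
\end{equation}
The first integral is the difference of the digamma function at $2-s$ and at $s-1$. By the reflection formula it equals $\pi\cot\pi s$. This proves (\ref{I0}) and (\ref{tau}).

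\section{Tests}

\paragraph{Normalizability on a general flow.} The growing term of (\ref{I}) gives
\begin{equation}\label{grow}
\Pi\psi'_-=-\frac{\rho^{-3/2}}{d-2}\,\Gamma^0(\cA+\cC-\cB)X+\dots
\end{equation}
Since $\psi$ is normalizable, this must cancel against $(\hat D_a\epsilon)_-=\rho^{-3/2}f_a+\dots$. The leading part of $[\hat D_a,\hat D_b]\epsilon$ is
\begin{equation}
\nabla_a\chi_b-\nabla_b\chi_a+\Gamma_bf_a-\Gamma_af_b=\tfrac14C_{abce}\Gamma^{ce}G~,
\end{equation}
with $C$ the boundary Weyl tensor. Contracting with $\Gamma^a$ and projecting, for $b=1$,
\begin{equation}
(d-2)\,\Pi f=\Pi\,\Gamma^a\nabla_a\chi=\Gamma^0\,\Pi\,(\cD_0+2\omega_s-\alpha^j\cD_j)X~.
\end{equation}
By (\ref{ABC1}) this cancels (\ref{grow}), including the vorticity terms.

\paragraph{Trace.} Using $\Gamma^a\Sigma_a=0$, the trace of (\ref{T}) is $-\frac12\bar G\,\nabla_aS^a+\frac12\bar\Sigma^aX_a+\hc$ It vanishes through second order by (\ref{Seq}) and (\ref{Sigma}).

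\paragraph{The static brane.} For a fluid at rest in flat space with $b=1$, put $\mathcal K=\alpha^i\partial_i$. Then $\partial_iX_i=\frac{n-1}n\mathcal K^2G$, and $\cB$ acts as $G\to\frac{n-2}n\mathcal KG$. Equation (\ref{Seq}) becomes
\begin{equation}
n\,\partial_0G+\mathcal KG=\kappa\,\frac{n-1}n\,\mathcal K^2\Big[1+\tau\partial_0+\frac{\kappa(n-2)}{n(n-1)}\,\mathcal K\Big]G~.
\end{equation}
For a wave with frequency $w$ and $\mathcal K=iq$,
\begin{equation}
w=\frac q{d-1}-iDq^2+\frac D{d-1}\Big(\kappa\,\frac{d-3}{d-2}-\tau\Big)q^3+O(q^4)~,\qquad D=\frac{\kappa(d-2)}{(d-1)^2}~.
\end{equation}
Since $2\pi T=d/2$, the constant $D$ agrees with eq.~(2.41) of \cite{ES} for every $d$. For $d=4$, measuring $w$ and $q$ in units of $2\pi T$,
\begin{equation}\label{disp4}
w=\frac q3-\frac{4\sqrt2}9\,i\,q^2+\frac{8\sqrt2}{27}\big(\sqrt2-L\big)q^3+O(q^4)~.
\end{equation}
In \cite{Pol}, working in a different gauge, the pole was located as a zero of
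\begin{equation}
-\sqrt2\,i\,(q-3w)-\tfrac{10}3q^2+6w^2+2\sqrt2\,L\,w\,(q-3w)~.
\end{equation}
That polynomial comes from a solution truncated at first order in the momenta, and no cubic term is quoted there. Expanding its zero one order further nevertheless reproduces (\ref{disp4}) exactly.

\end{document}
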